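\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Poisson Limit for the Accumulation of Beneficial Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Moran population of size $N$ in which every individual gains beneficial mutations at rate $\mu_N$, and every mutation multiplies fitness by $1+s_N$. Udomchatpitak and Schweinsberg proved that the rescaled times of selective sweeps are asymptotically Poisson if $\mu_N \ll 1/(N\log N)$ and $N^{-\eta}\ll s_N\ll 1$ with $\eta<1$. We give a short, self-contained proof of their full theorem. Between consecutive sweeps the population regenerates, with high probability, by passing through a state in which all individuals have the same type. A single regeneration cycle can be analyzed by applying the generator to three elementary functions. No coupling or branching process is needed.
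\end{abstract}

{\small MSC: Primary 92D15; Secondary 60J27, 60G44, 92D25}

\section{Introduction}

An asexual population in which beneficial mutations are rare is expected to adapt through isolated selective sweeps, separated by exponential waiting times. We examine this picture in the following model, taken from Udomchatpitak and Schweinsberg \cite{us25}. There are $N$ individuals, all initially free of mutations. An individual carrying $k$ mutations is said to have type $k$, and its fitness is $(1+s_N)^k$. Independently of the others, every individual gains a further mutation at rate $\mu_N$ and dies at rate $1$. At a death, a parent is sampled from all $N$ individuals with probabilities proportional to fitness, and an offspring of the parent's type fills the vacancy.

When $1/N\ll s_N\ll 1$, a lone mutant takes over the population with probability about $s_N$, and does so in a time of order at most $(\log N)/s_N$; see \cite{durr08, ewens04}. Sweeps should therefore begin at rate $N\mu_Ns_N$, and they should not overlap if $N\mu_N\log N\to0$. The obstacle to a proof is that the number of mutations occurring during one sweep may still tend to infinity. The resulting mutants can mutate in their turn, so the model does not reduce to one with two types.

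Here $a_N\ll b_N$ means that $a_N/b_N\to0$. Our standing assumptions are
\begin{equation}\label{assume}
0<\mu_N\ll\frac{1}{N\log N},\qquad N^{-\eta}\ll s_N\ll1\quad\text{for some }\eta<1.
\end{equation}
Write $X_{k,N}(t)$ for the number of type $k$ individuals at time $t$. Set $T_{0,N}=0$ and
\[
T_{k,N}=\inf\Big\{t\ge0:X_{k,N}(t)>\frac{\log N}{s_N}\Big\}\quad(k\ge1),\qquad
\Delta=\Big\lfloor\frac1{1-\eta}\Big\rfloor+1.
\]
Since \eqref{assume} forces $\eta>0$, we have $\Delta\ge2$. The result to be proved is Theorem 1.1 of \cite{us25}, with explicit values for its two constants.

\begin{theorem}\label{mainth}
Suppose \eqref{assume} holds, and let $\xi_1,\xi_2,\dots$ be independent exponential random variables of mean one. For every positive integer $K$,
\begin{equation}\label{poisson}
\big(N\mu_Ns_N(T_{k,N}-T_{k-1,N})\big)_{k=1}^K\Rightarrow(\xi_k)_{k=1}^K\qquad\text{as }N\to\infty.
\end{equation}
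Moreover, with $C_1=6$ and $C_2=2$, for every integer $k\ge0$,
\begin{equation}\label{fastsweep}
\lim_{N\to\infty}P\bigg(X_{k,N}(t)\ge N-\frac{C_2\log N}{s_N}\textup{ whenever }T_{k,N}+\frac{C_1\log N}{s_N}\le t<T_{k+1,N}\bigg)=1
\end{equation}
and
\begin{equation}\label{width}
\lim_{N\to\infty}P\bigg(\sum_{j=k}^{k+\Delta}X_{j,N}(t)=N\textup{ whenever }T_{k,N}+\frac{C_1\log N}{s_N}\le t<T_{k+1,N}\bigg)=1.
\end{equation}
\end{theorem}

Thus new types become established at asymptotically Poisson times, and each soon makes up nearly the whole population. Remark \ref{logwidth} shows that $\Delta$ in \eqref{width} can be lowered to $1+\lceil\log_2(1/(1-\eta))\rceil$. As in \cite{us25}, the theorem also determines the behavior of the mean type.

\begin{corollary}\label{maincor}
Let $\overline X_N(t)=N^{-1}\sum_kkX_{k,N}(t)$. Under \eqref{assume}, the process $(\overline X_N(t/(N\mu_Ns_N)),t\ge0)$ converges to a rate one Poisson process in the sense of finite-dimensional distributions.
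\end{corollary}

Before \cite{us25}, Gonz\'alez Casanova, Kurt, Wakolbinger, and Yuan \cite{gkwy16} obtained a Poisson limit for a model of the Lenski experiment, under assumptions that keep different mutations from overlapping. Champagnat \cite{ch06} proved a related separation of time scales under strong selection. When $N\mu_N\log N$ is of order one, the sweeps themselves overlap; this regime goes back to Gerrish and Lenski \cite{gl98} and is treated for strong selection in \cite{hgstw}. Boenkost, Hermann, T\'obi\'as, and Wakolbinger \cite{bhtw26} recently found the asymptotic duration and logarithmic shape of a single sweep under moderate selection, in a model with two types.

The proof in \cite{us25} divides a sweep into three stages and couples the population, from above and below, to time-changed branching processes. It restarts the process when the old type dies out. Several higher types may be present at that moment, so bounds on all of them must be carried through an induction. Two changes let us avoid this work. First, we count the individuals of type \emph{at least} $k$. This count has an upward bias in every state of the population. Second, we restart only when all individuals have the same type, so that every cycle is an exact copy of the first.

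From \cite{us25} we keep the relabeling of types after a sweep, and the idea of controlling each type through the time integral of the preceding one. The other ingredients also have precedents. Lemma~\ref{mixed} adapts the classical sojourn time calculation for the two-type Moran model \cite{ewens04}, using the gambler's ruin martingale. Exponential limits for rare events in regenerative processes go back to Keilson \cite{keilson66}. Reduction to the monomorphic states is standard for small mutation rates \cite{fi06, wgwt12}, and potential functions are used to bound absorption times of Moran processes in \cite{dgmrss14, gkk18}. None of these results is assumed below. We need only Dynkin's formula and basic properties of Markov chains.

Section \ref{secrates} records the transition rates, and Section \ref{secregen} reduces Theorem \ref{mainth} to a lemma about one cycle. That lemma is proved in Sections \ref{sectau} and \ref{secsweep}.

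\section{Transition rates for the tail counts}\label{secrates}

From now on we drop the subscript $N$, take $N$ sufficiently large, and understand all limits as $N\to\infty$. Put
\[
L=\frac{\log N}{s},\qquad \lambda=N\mu s,\qquad \eps=\lambda L=N\mu\log N.
\]
By \eqref{assume}, $\eps\to0$ and $L/N\to0$. For $k\ge1$, define the following functions of the state $X=(X_j)_{j\ge0}$:
\[
Y_k=\sum_{j\ge k}X_j,\qquad S=\sum_{j\ge0}(1+s)^jX_j,\qquad p_k=\frac1S\sum_{j\ge k}(1+s)^jX_j.
\]
A parent has type at least $k$ with probability $p_k$. The tail count $Y_k$ therefore increases by one at rate $B_k+\mu X_{k-1}$ and decreases by one at rate $D_k$, where
\[
B_k=(N-Y_k)p_k,\qquad D_k=Y_k(1-p_k).
\]
In particular, once $Y_k$ reaches $N$ it stays there.

\begin{lemma}\label{rates}
For every $k\ge1$, in every state,
\begin{equation}\label{lower}
B_k\ge(1+s)D_k,\qquad B_k\ge\frac{Y_k(N-Y_k)}{N}.
\end{equation}
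In states with $Y_{\Delta+1}=0$, we also have
\begin{equation}\label{upper}
B_k-D_k\le\Delta sB_k,\qquad B_1-(1+s)D_1\le\Delta sY_2.
\end{equation}
\end{lemma}

\begin{proof}
If $Y_k\in\{0,N\}$, then $B_k=D_k=0$. Otherwise $B_k/D_k$ is the mean fitness of the individuals of type at least $k$ divided by the mean fitness of the rest, so it is at least $1+s$. It follows that $Np_k-Y_k=B_k-D_k\ge0$, which gives the second inequality in \eqref{lower}.

If $Y_{\Delta+1}=0$, the same ratio is at most $(1+s)^\Delta$, so $D_k\ge(1+s)^{-\Delta}B_k\ge(1-\Delta s)B_k$. Finally,
\[
B_1-(1+s)D_1=\frac{X_0}{S}\sum_{j=2}^{\Delta}\big((1+s)^j-(1+s)\big)X_j\le\Delta sY_2,
\]
because $X_0\le S$ and $(1+s)^\Delta-(1+s)=(\Delta-1)s+O(s^2)$.
\end{proof}

For $f:\{0,\dots,N\}\to\mathbb R$, the generator of $X$ applied to $f(Y_k)$ is
\[
\G_kf=(B_k+\mu X_{k-1})\big(f(Y_k+1)-f(Y_k)\big)+D_k\big(f(Y_k-1)-f(Y_k)\big),
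\]
where terms with rate zero are omitted. The total jump rate of $X$ is at most $N(1+\mu)$. Hence, from any initial state, $f(Y_k(t))-\int_0^t\G_kf\,du$ is a martingale, and for stopping times $\sigma$ of finite mean we have Dynkin's formula
\begin{equation}\label{dynkin}
E[f(Y_k(\sigma))]=f(Y_k(0))+E\int_0^\sigma\G_kf\,dt.
\end{equation}
Here and below, integrands are evaluated along the path of $X$.

\section{Structure of the regeneration argument}\label{secregen}

Let $R_k=\inf\{t\ge0:X_k(t)=N\}$. Then $R_0=0$, and $T_k\le R_k$ because $L<N$. These times may be infinite. In statements about convergence, a quantity that is undefined on an event of vanishing probability may be given any value there. The next lemma describes the first cycle.

\begin{lemma}\label{mainlem}
Let $A$ be the event that
\begin{enumerate}
\item[\textup{(a)}] $R_1<\infty$,
\item[\textup{(b)}] $Y_2(t)\le L$ and $Y_{\Delta+1}(t)=0$ for all $t\le R_1$,
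\item[\textup{(c)}] $Y_1(t)=N$ for all $t\ge T_1+6L$.
\end{enumerate}
Then $P(A)\to1$, $\lambda R_1\Rightarrow\xi_1$, and $\lambda(R_1-T_1)\to0$ in probability.
\end{lemma}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{mainth}]
For $k\ge1$, on the event $R_{k-1}<\infty$, set $X^{(k)}_j(t)=X_{k-1+j}(R_{k-1}+t)$. Lowering all types by $k-1$ leaves relative fitnesses unchanged. So by the strong Markov property, given the history up to $R_{k-1}$, the process $X^{(k)}$ has the law of $X$. Its time $R_1$ equals $R_k-R_{k-1}$, since the lowest type present never decreases.

Let $A_k$ be the event that $R_{k-1}<\infty$ and $A$ occurs for $X^{(k)}$. Then $P(A_k)=P(R_{k-1}<\infty)P(A)$, and $A_k$ implies $R_k<\infty$. By induction, $P(A_k)\to1$ for each $k$. On $A_1\cap\dots\cap A_k$, property (b) and the inequalities $Y_1\ge Y_2\ge\cdots$ give
\begin{equation}\label{ahead}
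Y_{k+1}(t)\le L\quad\text{and}\quad Y_{k+\Delta}(t)=0\qquad\text{for all }t\le R_k.
\end{equation}
On this event $T_{k+1}>R_k$, so $T_{k+1}-R_k$ is the time $T_1$ of $X^{(k+1)}$. Lemma \ref{mainlem} now shows that $\lambda(R_k-T_k)\to0$ in probability for each $k$. Also, for $c_1,\dots,c_K>0$,
\[
P\big(\lambda(R_k-R_{k-1})\le c_k\text{ for }1\le k\le K\big)=\prod_{k=1}^KP(\lambda R_1\le c_k)\to\prod_{k=1}^K(1-e^{-c_k}).
\]
These two facts prove \eqref{poisson}.

Now fix $k\ge0$, suppose $A_1\cap\dots\cap A_{k+1}$ occurs, and let $T_k+6L\le t<T_{k+1}$. No type below $k$ is present at time $t$: this is trivial for $k=0$, and is property (c) of $X^{(k)}$ otherwise. Since $t<T_{k+1}\le R_{k+1}$, we have $X_{k+1}(t)\le L$, and \eqref{ahead} with $k+1$ in place of $k$ gives $Y_{k+2}(t)\le L$ and $Y_{k+\Delta+1}(t)=0$. Thus $X_k(t)\ge N-2L$ and all types lie between $k$ and $k+\Delta$. This proves \eqref{fastsweep} and \eqref{width}.
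\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $\Pi$ be a rate one Poisson process. Fix $t_1,\dots,t_n>0$ and integers $k_1,\dots,k_n\ge0$. By \eqref{poisson} and $\lambda L\to0$,
\[
P\big(T_{k_i}+6L\le t_i/\lambda<T_{k_i+1}\text{ for all }i\big)\to P\big(\Pi(t_i)=k_i\text{ for all }i\big).
\]
On the event on the left, outside a set of vanishing probability, \eqref{fastsweep} and \eqref{width} give $|\overline X_N(t_i/\lambda)-k_i|\le2\Delta L/N\to0$ for all $i$. The limits on the right sum to one over $k_1,\dots,k_n$, so the result follows.
\end{proof}

\section{Following the process until time $\tau$}\label{sectau}

We stop the process when the first cycle ends or the higher types become too numerous. Let $H=\lfloor1/(4\Delta s)\rfloor$, so that $1\le H\le L\le N/2$, and define
\[
\tau=\inf\{t\ge0:X_1(t)=N\text{ or }Y_2(t)\ge H\text{ or }Y_{\Delta+1}(t)\ge1\}.
\]
The bounds \eqref{upper} hold before time $\tau$. We write $\tau=U+V$, where
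\[
U=\int_0^\tau\one_{\{Y_1=0\}}\,dt,\qquad V=\int_0^\tau\one_{\{Y_1>0\}}\,dt.
\]
We will see that $V$ is negligible on the time scale $1/\lambda$, that $\tau=R_1$ with high probability, and that $U$ is exactly exponential.

\subsection{The time spent in mixed states}

\begin{lemma}\label{mixed}
We have $E[U]<\infty$ and $E[V]\le6L$. In particular, \eqref{dynkin} applies with $\sigma=\tau$.
\end{lemma}

\begin{proof}
For $0\le j<N$, let $g_j(y)=(1+s)^{-\max(y-j,0)}$. Checking the cases $Y_k<j$, $Y_k=j$, and $Y_k>j$ gives
\begin{equation}\label{expid}
-\frac{1+s}{s}\,\G_kg_j=g_j(Y_k)\Big((B_k+\mu X_{k-1})\one_{\{Y_k\ge j\}}-(1+s)D_k\one_{\{Y_k>j\}}\Big).
\end{equation}
By \eqref{lower}, the right side is at least $(B_k+\mu X_{k-1})\one_{\{Y_k=j\}}$. Apply \eqref{dynkin} at a fixed time, use $0\le g_j\le1$, and let the time tend to infinity to obtain
\[
E\int_0^\infty(B_k+\mu X_{k-1})\one_{\{Y_k=j\}}\,dt\le\frac{1+s}{s}.
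\]
The case $k=1$, $j=0$ shows that $N\mu E[U]\le(1+s)/s$. For $j\ge1$, we have $B_k\ge j(N-j)/N$ when $Y_k=j$. Summing over $j$, we get for every $k\ge1$,
\begin{equation}\label{sojourn}
E\int_0^\infty\one_{\{0<Y_k<N\}}\,dt\le\frac{1+s}{s}\sum_{j=1}^{N-1}\Big(\frac1j+\frac1{N-j}\Big)\le3L.
\end{equation}
Before time $\tau$, if $Y_1=N$ then $Y_2=N-X_1$ lies strictly between $0$ and $H$. So at every time counted by $V$, either $0<Y_1<N$ or $0<Y_2<N$. Now \eqref{sojourn} gives $E[V]\le6L$.
\end{proof}

\subsection{The number of individuals of type 2 or higher}

For $k\ge1$, let $a_k=E\int_0^\tau Y_k\,dt$. Since $a_1\le NE[V]$, Lemma \ref{mixed} gives
\begin{equation}\label{a1}
\mu a_1\le6\eps/s.
\end{equation}
Thus the expected number of mutations to type 2 is $o(1/s)$. The next lemma shows that this is too few for type 2 to become established.

\begin{lemma}\label{higher}
We have $s^2a_2\le6\eps$ and $P(X_1(\tau)=N)\to1$.
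\end{lemma}

\begin{proof}
Let $h(y)=y(2H-y)$ and $k\ge2$. Before time $\tau$ we have $Y_k<H\le N/2$, and so
\begin{align*}
\G_kh&=2(H-Y_k)(B_k-D_k)-(B_k+D_k)+(2H-2Y_k-1)\mu X_{k-1}\\
&\le(2H\Delta s-1)B_k+2H\mu Y_{k-1}\\
&\le-\tfrac14Y_k+2H\mu Y_{k-1}.
\end{align*}
The first inequality uses \eqref{upper}. The second uses $2H\Delta s\le1/2$ and the bound $B_k\ge Y_k/2$ from \eqref{lower}. Because $Y_k(\tau)\le H$ and $h\ge0$ on $[0,H]$, formula \eqref{dynkin} yields
\begin{equation}\label{quad}
H^2P(Y_k(\tau)=H)+\tfrac14a_k\le2H\mu a_{k-1}.
\end{equation}
Taking $k=2$ and using \eqref{a1}, we get $P(Y_2(\tau)=H)\le12\eps/(Hs)\to0$.

Since $8H\le1/s$, inequality \eqref{quad} also gives $a_k\le(\mu/s)a_{k-1}$ for all $k\ge2$. In particular, $s^2a_2\le6\eps$. The first individual of type $\Delta+1$ must arise by mutation, and the expected number of such mutations up to time $\tau$ is at most $\mu a_\Delta$. Hence
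\[
P(Y_{\Delta+1}(\tau)\ge1)\le\mu a_\Delta\le\frac{6\eps}{s}\Big(\frac\mu s\Big)^{\Delta-1}\le6\eps N^{1-\Delta(1-\eta)}\to0,
\]
where we used $\mu\le1/N$, $s\ge N^{-\eta}$, and $\Delta(1-\eta)>1$. As $\tau$ is finite almost surely, the remaining possibility $X_1(\tau)=N$ has probability tending to one.
\end{proof}

\subsection{The time spent in the initial state}

\begin{lemma}\label{waiting}
The random variable $U$ is exponentially distributed, and $\lambda E[U]\to1$.
\end{lemma}

\begin{proof}
The condition $Y_1=0$ describes a single state of $X$, namely its initial state, and $\tau$ is the hitting time of a set not containing that state. The number of visits to this state before $\tau$ is therefore geometric. Given the jump chain, the durations of the visits are independent and exponential with rate $N\mu$. Their sum $U$ is thus exponential.

To find its mean, take $k=1$ and $j=0$ in \eqref{expid}. Since $D_1=0$ when $Y_1=0$, formula \eqref{dynkin} becomes
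\[
(1+s)\Big(1-E\big[(1+s)^{-Y_1(\tau)}\big]\Big)=s\,E\int_0^\tau(1+s)^{-Y_1}\big(\mu X_0+B_1-(1+s)D_1\big)\,dt.
\]
The left side tends to one, by Lemma \ref{higher} and $Ns\to\infty$. When $Y_1=0$, the integrand equals $N\mu$. When $Y_1>0$, it lies between $0$ and $N\mu+\Delta sY_2$ by Lemma \ref{rates}. So the right side differs from $\lambda E[U]$ by at most
\[
\lambda E[V]+\Delta s^2a_2\le6(1+\Delta)\eps\to0.\qedhere
\]
\end{proof}

\section{Following the process after time $T_1$}\label{secsweep}

It remains to show that type 0 disappears within time $6L$ of $T_1$. Along a logistic curve, the ratio of residents to mutants decays exponentially. We use this ratio as our last test function.

\begin{lemma}\label{sweep}
From any initial state with $Y_1(0)>L$, we have $P(Y_1(6L)<N)\le10/\log N$.
\end{lemma}

\begin{proof}
Let $f(y)=(N-y)/y$ for $y\ge1$, and $f(0)=N$. Suppose $Y_1=y\ge9/s$. Mutations can only decrease $f(Y_1)$, so \eqref{lower} gives
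\[
\G_1f\le-\frac{NB_1}{y}\bigg(\frac1{y+1}-\frac1{(1+s)(y-1)}\bigg)
=-\frac{NB_1}{y}\cdot\frac{sy-s-2}{(1+s)(y^2-1)}\le-\frac s3f(y).
\]
In the last step we used $NB_1/y\ge N-y$, together with $sy-s-2\ge2sy/3$ and $(1+s)(y^2-1)\le2y^2$. Therefore, with $\rho=\inf\{t:Y_1(t)<9/s\}$, the process
\[
Z(t)=e^{s(t\wedge\rho)/3}f(Y_1(t\wedge\rho))
\]
is a nonnegative supermartingale, and $Z(0)\le N/L=Ns/\log N$.

Suppose $Y_1(6L)<N$. If $\rho\le6L$, then $Z(6L)\ge Ns/9-1$. If $\rho>6L$, then $Z(6L)\ge e^{2sL}/N=N$. In both cases $Z(6L)\ge Ns/10$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}]
By Lemma \ref{higher}, with probability tending to one we have $R_1=\tau<\infty$, in which case (a) and (b) hold. By Lemma \ref{sweep} and the strong Markov property at $T_1$, the probability that $T_1<\infty$ and (c) fails is at most $10/\log N$. Hence $P(A)\to1$.

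On $A\cap\{R_1=\tau\}$, all of the time between $T_1+6L$ and $R_1$ is counted by $V$, so
\[
R_1=U+V,\qquad 0\le R_1-T_1\le6L+V.
\]
We have $\lambda U\Rightarrow\xi_1$ by Lemma \ref{waiting}, and $\lambda E[6L+V]\le12\eps\to0$ by Lemma \ref{mixed}. The other two assertions follow.
\end{proof}

\begin{remark}\label{logwidth}
Using a separate threshold for each tail count proves \eqref{width} with $\Delta$ replaced by $d=1+\lceil\log_2(1/(1-\eta))\rceil$. Note that $2\le d\le\Delta$. For $2\le k\le d+1$, put
\[
H_k=\big\lceil N(H/N)^{2^{k-2}}\big\rceil.
\]
Then $H_k\le H_2=H$ and $H_k^2\le4NH_{k+1}$ for $k\le d$, and $H_{d+1}=1$ because $H/N\le N^{\eta-1}$. Redefine $\tau$ as the first time that $X_1=N$ or $Y_k\ge H_k$ for some $2\le k\le d+1$. The proofs of \eqref{a1} and \eqref{quad} are unchanged, with $H_k$ in place of $H$ in the latter. Writing $r_k=\mu a_{k-1}/H_k$, we obtain
\[
r_2\to0,\qquad r_{k+1}\le\frac{8\mu H_k^2}{H_{k+1}}\,r_k\le32N\mu\,r_k,\qquad P(Y_k(\tau)=H_k)\le2r_k.
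\]
So Lemma \ref{higher} still holds, and the rest of the argument goes through with $Y_{d+1}$ in place of $Y_{\Delta+1}$ in (b). Similar exponents $2^k$ arise in the waiting time problem for neutral mutations studied in \cite{dss09}.
\end{remark}

\end{document}
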